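\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Inf}{Inf}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cb}{\mathrm{cb}}
\newcommand{\dloc}{\dist_{\mathrm{loc}}}
\newcommand{\ints}{{\mathbb Z}}
\newcommand{\Cuntz}{{\mathcal O}}
\newcommand{\Lip}{{\mathcal L}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Delocalized Qudits and Paths of\\ Quantum Cellular Automata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that for every $d$ the algebra of $n$ qudits of dimension $d$ contains
a unital copy of $M_d$ which commutes with each single site up to $O(n^{-c})$
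in operator norm. This lets us fit superpolynomially many pairwise almost
commuting qudits in dimension $d^n$, which was known only when $d$ is a power
of two. We also deduce that, in Haah's metric, every quantum cellular
automaton on $\ints^\nu$ is the endpoint of a continuous path of finite depth
circuits, without ancillas. Thus no nontrivial invariant of automata modulo
circuits extends continuously to the metric completion.
\end{abstract}

\section{Introduction}

A quantum cellular automaton is an automorphism of a lattice spin algebra which
moves supports by a bounded distance. In 2012, Gross, Nesme, Vogts and Werner
classified automata on the line, modulo finite depth circuits, by an index
which distinguishes the shift from the identity (\cite{GNVW}). The theory in
higher dimensions is richer (see, for example, \cite{FHH,HFH,Ha}). Since
Hamiltonian evolutions do not have bounded range, one would like to enlarge the
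class of automata without losing the classification. For this purpose Haah
introduced a metric on the group of automata and showed that its completion
contains the evolutions of local Hamiltonians (\cite[Appendix~A]{Ha}). Ranard,
Walter and Witteveen extended the index to automorphisms with uniform tails on
all intervals (\cite{RWW1}). In \cite{RWW2} they raise the possibility that
approximate automata could connect any two automata, and they exclude it on the
line when the approximate range is held fixed. Their measure of distance is
equivalent to Haah's.

These results do not decide whether the classification survives in the
completion, where no range is fixed. Our main result is that it does not. In
every lattice dimension and for every local dimension $d$, each automaton is
the endpoint of a path of circuits which is continuous in Haah's metric.

The proof rests on a fact about finite systems, which also answers a question
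left by the work of Chao, Reichardt, Sutherland and Vidick. They showed in
\cite{CRSV} that exponentially many pairwise almost commuting qubits fit in
dimension $2^n$. Their construction uses the Clifford algebra, and one may ask
whether the phenomenon is peculiar to the prime $2$. We know of no earlier
construction of even $n+1$ almost commuting unital copies of $M_3$ in
$M_{3^n}$. We show that the phenomenon occurs for every $d$.

Section~\ref{sec-def} contains notation, some elementary lemmas and the two
substantial theorems that we quote. In Section~\ref{sec-cuntz} we use a Rohlin
tower to construct almost anticommuting copies of a Cuntz algebra. These turn
qudits into fermions, and so produce a copy of $M_d$ which depends weakly on
each site, at the cost of an auxiliary matrix algebra. We remove the auxiliary
algebra in Section~\ref{sec-deloc}, obtaining a copy of $M_d$ in
$M_d^{\otimes n}$ whose commutators with all sites are $O(n^{-c})$
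(Theorem~\ref{thm-deloc}).

The packing theorem, Theorem~\ref{thm-pack}, is in Section~\ref{sec-pack}. Our
bound there is a stretched exponential, so for powers of two it is weaker than
that of \cite{CRSV}. In Section~\ref{sec-qca} we show that any automaton can be
concentrated, modulo circuits, on a sparse set of sites, and we prove the main
result, Theorem~\ref{thm-path}.

\section{Definitions and preliminary lemmas}\label{sec-def}

Fix $d\geq2$, and let $e_{ab}$, $0\leq a,b\leq d-1$, be the matrix units of
$M_d$. All homomorphisms are unital $*$-homomorphisms. For a countable set
$\Lambda$ of \emph{sites} we write $A_\Lambda=\bigotimes_{j\in\Lambda}M_d$, and
we write $A_n$ when $\Lambda=\{1,\dots,n\}$. If $X\subset\Lambda$ then $A_X$ is
a subalgebra of $A_\Lambda$ with relative commutant $A_{\Lambda\setminus X}$.

\medskip
\noindent{\bf Notation. }Let $E_X:A_\Lambda\to A_{\Lambda\setminus X}$ be the
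trace preserving conditional expectation, and put $\Delta_j=\id-E_{\{j\}}$. We
use the same symbols for the induced maps on $A_\Lambda\otimes B$, for any
$C^*$-algebra $B$. The algebra generated by $B$ and $C$ is denoted $B\vee C$.

\medskip
The maps $E_X$ are commuting complete contractions. Hence, for $x\in A_{\{j\}}$
and finite $X$,
\begin{equation}\label{eqn-basic}
\begin{gathered}
\|\Delta_jy\|\leq2\dist(y,A_{\Lambda\setminus\{j\}}\otimes B),\qquad
\|[y,x]\|\leq2\|\Delta_jy\|\,\|x\|,\\
\|y-E_Xy\|\leq\sum_{j\in X}\|\Delta_jy\|.
\end{gathered}
\end{equation}
We also use the bound $\|T\|_{\cb}\leq\sum_{a,b}\|T(e_{ab})\|$ for linear maps
$T$ on $M_d$.

\begin{definition}
Let $\Lambda$ be finite. For $y\in A_\Lambda$ put
$\delta(y)=\max_j\|\Delta_jy\|$. The \emph{influence} of a homomorphism
$\iota:M_d\to A_\Lambda$ is
$\Inf(\iota)=\max_j\|\Delta_j\circ\iota\|_{\cb}$.
\end{definition}

\noindent Up to a constant factor, $\delta$ is the quantum Lipschitz constant
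of \cite{DMTL}.

\begin{lemma}\label{lem-concat}
If $\kappa:M_d\to A_m$ and $\iota:M_d\to A_n$ are homomorphisms then
$\iota^{\otimes m}\circ\kappa:M_d\to A_{mn}$ has influence at most
$\Inf(\iota)\Inf(\kappa)$.
\end{lemma}
\begin{proof}
Consider the $l$th site of the $j$th block. The map
$T=\Delta_{(j,l)}\circ\iota^{\otimes m}$ is the tensor product of
$\Delta_l\circ\iota$, in position $j$, with homomorphisms. Thus
$\|T\|_{\cb}\leq\Inf(\iota)$. Since $\Delta_l\circ\iota$ vanishes on scalars,
$T=T\circ\Delta_j$. Therefore
$\|T\circ\kappa\|_{\cb}\leq\|T\|_{\cb}\|\Delta_j\circ\kappa\|_{\cb}$.
\end{proof}

\begin{lemma}\label{lem-lip}
Let $(\Lambda_m)$ be a sequence of finite sets. The classes of bounded
sequences $(y_m)$ with $\delta(y_m)\to0$ form a unital $C^*$-subalgebra
$\Lip$ of $\prod_mA_{\Lambda_m}/\bigoplus_mA_{\Lambda_m}$.
\end{lemma}
\begin{proof}
The seminorm $\delta$ satisfies $\delta(1)=0$, $\delta(y^*)=\delta(y)$ and
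$\delta(y)\leq2\|y\|$. Comparing $yz$ with $E_{\{j\}}(y)E_{\{j\}}(z)$ in
(\ref{eqn-basic}) gives $\delta(yz)\leq2\delta(y)\|z\|+2\|y\|\delta(z)$.
\end{proof}

\begin{lemma}\label{lem-split}
If $B$ is a $C^*$-subalgebra of $A_\Lambda$ containing $A_X$ then
$B=A_X\vee(B\cap A_X')$.
\end{lemma}
\begin{proof}
For $Y\subset X$ the map $E_Y$ is a pointwise limit of averages of conjugations
by unitaries of $A_Y$, so it preserves $B$. Let finite sets $X_m$ increase to
$X$. If $y\in B$ then the elements $y_m=E_{X\setminus X_m}y$ lie in $B$ and
converge to $y$. In terms of matrix units $f_{ab}$ for $A_{X_m}$ we have
$y_m=\sum_{a,b}f_{ab}z_{ab}$, where
$z_{ab}=\sum_cf_{ca}y_mf_{bc}\in B\cap A_X'$.
\end{proof}

The next lemma is the usual lifting of matrix units.

\begin{lemma}\label{lem-lift}
Let $B_m$ be unital $C^*$-algebras. Every homomorphism
$M_d\to\prod_mB_m/\bigoplus_mB_m$ is induced by homomorphisms $M_d\to B_m$,
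defined for all large $m$.
\end{lemma}

We quote two theorems. The first is due to Chen, Garza-Vargas and van Handel.
It is their strong convergence theorem for tensor GUE models
(\cite[\S9]{CGV}), in the case where no two supports are disjoint.

\begin{theorem}\label{thm-gue}
Let $(K_v)_{v\in V}$ be finitely many nonempty, pairwise intersecting subsets
of a finite set $\mathcal R$. Let $G_v$ be independent normalized GUE matrices
on $({\mathbb C}^D)^{\otimes K_v}$, extended by the identity to
$({\mathbb C}^D)^{\otimes\mathcal R}$. Let $(x_v)_{v\in V}$ be a free family of
standard semicircular elements. Then for every noncommutative polynomial $P$,
\[
\|P((G_v)_v)\|\longrightarrow\|P((x_v)_v)\|
\quad\text{in probability as }D\to\infty.
\]
\end{theorem}

The second concerns the dimension drop algebras
\[
Z_{p,q}=\{f\in C([0,1],M_p\otimes M_q):\
f(0)\in M_p\otimes1,\ f(1)\in1\otimes M_q\}.
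\]
For coprime $p,q$ this algebra embeds unitally in the Jiang--Su algebra
(\cite[Proposition~3.3]{RW}). By a theorem of Robert (\cite{Ro}; see
\cite[Proposition~4.2]{TW}), the Jiang--Su algebra embeds unitally in the
reduced $C^*$-algebra of the free group $F_2$. Together these give the
following.

\begin{theorem}\label{thm-drop}
If $p$ and $q$ are coprime then there is a homomorphism
$Z_{p,q}\to C_r^*(F_2)$.
\end{theorem}

\section{Anticommuting Cuntz families}\label{sec-cuntz}

\begin{proposition}\label{prop-aux}
For every $L\geq1$ there are an integer $N$ coprime to $d$ and a homomorphism
$\pi:M_d\to A_L\otimes M_N$ such that
\[
\|\Delta_j\circ\pi\|_{\cb}\leq9d^2L^{-1/2},\qquad j=1,\dots,L.
\]
\end{proposition}

Put $r=d-1$. Let $\Cuntz_r$ be the universal $C^*$-algebra on generators
$s_1,\dots,s_r$ satisfying the Cuntz relations
\[
s_a^*s_b=\delta_{ab}1,\qquad\sum_as_as_a^*=1.
\]
We allow $r=1$, when $\Cuntz_1=C({\mathbb T})$. The $*$-algebra $\mathcal P$
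generated by the $s_a$ is graded by $\deg s_a=1$. Its degree zero part
$\mathcal P_0$ is the increasing union of the algebras
\[
\mathcal F_k=\operatorname{span}\{s_\mu s_\nu^*:|\mu|=|\nu|=k\}\cong M_{r^k}.
\]

\begin{definition}
A \emph{family} in $\mathcal P\otimes M_K$ is a tuple $t=(t_1,\dots,t_r)$ of
elements of degree one satisfying the Cuntz relations; here $M_K$ has degree
zero. Families $t,t'$ \emph{$\eta$-anticommute} if
$\|yt'_a+t'_ay\|\leq\eta$ for all $a,b$ and $y\in\{t_b,t_b^*\}$.
\end{definition}

The proof of the next lemma is the tower argument of Herman and Ocneanu
(\cite{HO}), in the form used for Cuntz algebras by R{\o}rdam (\cite{Ro1}). We
supply an exact tower from outside and insert a sign.

\begin{lemma}\label{lem-two}
For every $K\geq2$ there are two families in $\mathcal P\otimes M_K$ which
$(\pi/K)$-anticommute.
\end{lemma}
\begin{proof}
The endomorphism $\lambda(x)=\sum_as_axs_a^*$ preserves $\mathcal P_0$ and
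satisfies $\lambda(x)s_a=s_ax$. The unitary
$u=-\sum_b\lambda(s_b)s_b^*\in\mathcal F_2$ satisfies $us_b=-\lambda(s_b)$. Put
$u_0=1$ and $u_{j+1}=u\lambda(u_j)$. Since $u_K$ lies in a matrix algebra,
there are unitaries $w_0=u_K,w_1,\dots,w_K=1$ in $\mathcal P_0$ with
$\|w_{j+1}-w_j\|\leq\pi/K$. Set $v_j=u_j\lambda^j(w_j)$. Then $v_0=v_K$, and
\[
v_{j+1}\lambda(v_j)^*=u_{j+1}\,\lambda^{j+1}(w_{j+1}w_j^*)\,\lambda(u_j)^*
\]
is within $\pi/K$ of $u$, for $0\leq j<K$.

Let $p_j$, $j\in\ints/K\ints$, be the minimal diagonal projections of $M_K$,
and let $U$ be a unitary with $Up_jU^*=p_{j+1}$. Define
\[
v=\sum_jv_j\otimes p_j,\qquad t_b=s_b\otimes U,\qquad t'_a=v^*(s_a\otimes1).
\]
Both $t$ and $t'$ are families. The element
\[
vt_bv^*=\sum_jv_{j+1}\lambda(v_j)^*s_b\otimes Up_j
\]
is within $\pi/K$ of $us_b\otimes U=-(\lambda\otimes\id)(t_b)$. So for
$y\in\{t_b,t_b^*\}$ the element $yt'_a=v^*(vyv^*)(s_a\otimes1)$ is within
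$\pi/K$ of
\[
-v^*(\lambda\otimes\id)(y)(s_a\otimes1)=-v^*(s_a\otimes1)y=-t'_ay.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem-many}
For every $L\geq1$ and $\eta>0$ there are an integer $K$ coprime to $d$ and
$L+1$ families in $\mathcal P\otimes M_K$ which pairwise $\eta$-anticommute.
\end{lemma}
\begin{proof}
Start with the family $(s_a)$ and add one family at a time. Suppose that
$t^{(0)},\dots,t^{(l)}$ in $\mathcal P\otimes M_K$ pairwise $\eta$-anticommute.
Take $t,t'$ in $\mathcal P\otimes M_{K'}$ from Lemma~\ref{lem-two}, with $K'$
coprime to $d$. The homomorphism $\phi:\Cuntz_r\to\Cuntz_r\otimes M_{K'}$ given
by $\phi(s_a)=t_a$ preserves degrees. The images of the $t^{(i)}$ under
$\phi\otimes\id$ are therefore families which pairwise $\eta$-anticommute.

Each $t^{(i)}_a$ is a finite sum of terms $w\otimes x$, where $x\in M_K$ and
$w$ is a word of odd length in the $s_b$ and $s_b^*$. The same holds for its
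adjoint. Hence the image of $t^{(i)}$ and the family $t'\otimes1$
$(C/K')$-anticommute, where $C$ does not depend on $K'$. Take $K'>C/\eta$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-aux}]
Apply Lemma~\ref{lem-many} with $\eta=1/m$, obtaining $K_m$. The resulting
sequences define tuples $t^{(0)},\dots,t^{(L)}$ in
\[
B=\prod_m(\Cuntz_r\otimes M_{K_m})\Big/\bigoplus_m(\Cuntz_r\otimes M_{K_m})
\]
which satisfy the Cuntz relations and anticommute exactly, adjoints included.
The products $t^{(i)*}_bt^{(0)}_a$ have degree zero at each stage. For suitable
$k_m$ they therefore lie in the unital subalgebra
\[
B_0=\prod_mM_{N_m}\Big/\bigoplus_mM_{N_m},\qquad
M_{N_m}=\mathcal F_{k_m}\otimes M_{K_m}.
\]
Each $N_m=r^{k_m}K_m$ is coprime to $d$.

Write $e^{(i)}_{ab}$ for the matrix units at site $i$. In $A_L\otimes B$ put
\[
c_i=\sum_{b=1}^re^{(i)}_{0b}\otimes t^{(i)}_b\quad(1\leq i\leq L),\qquad
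c=\frac1{\sqrt L}\sum_{i=1}^Lc_i.
\]
The Cuntz relations give
\[
c_i^2=0,\qquad c_ic_i^*=e^{(i)}_{00}\otimes1,\qquad
c_i^*c_i=(1-e^{(i)}_{00})\otimes1.
\]
For $i\neq j$ the element $c_i$ anticommutes with $c_j$ and $c_j^*$. It follows
that $c^2=0$ and $cc^*+c^*c=1$. Thus $p=cc^*$ is a projection and $1-p=c^*c$.

The isometries $1\otimes t^{(0)}_a$ anticommute with $c$ and $c^*$, so they
commute with $p$. Set
\[
w_0=p,\qquad w_a=c^*(1\otimes t^{(0)}_a)\quad(1\leq a\leq r).
\]
Then $w_a^*w_b=\delta_{ab}p$ for $0\leq a,b\leq r$, and
$\sum_{a=0}^rw_aw_a^*=p+c^*c=1$. Hence $f_{ab}=w_aw_b^*$ is a unital system of
$d\times d$ matrix units. For $a\geq1$ we have
\[
w_a=\frac1{\sqrt L}\sum_{i=1}^L\sum_{b=1}^r
e^{(i)}_{b0}\otimes t^{(i)*}_bt^{(0)}_a,
\]
and $w_0=w_1^*w_1$, so all the $f_{ab}$ lie in $A_L\otimes B_0$.

Fix a site $j$. The operator $L^{-1/2}\sum_{i\neq j}c_i$ is a contraction, by
the anticommutation relations. So for $a\geq1$, deleting the terms with $i=j$
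moves $w_a$ by at most $L^{-1/2}$ to a contraction in
$A_{\{1,\dots,L\}\setminus\{j\}}\otimes B_0$. Then $w_0$ is within $2L^{-1/2}$
of such a contraction, and each $f_{ab}$ is within $4L^{-1/2}$ of one. By
(\ref{eqn-basic}), $\|\Delta_jf_{ab}\|\leq8L^{-1/2}$. For large $m$,
Lemma~\ref{lem-lift} gives a homomorphism $\pi:M_d\to A_L\otimes M_{N_m}$ with
$\|\Delta_j\pi(e_{ab})\|\leq9L^{-1/2}$ for all $j,a,b$.
\end{proof}

\begin{remark}
Spreading a partial isometry over $L$ places with weights $L^{-1/2}$ is a
standard device in work on the Rohlin property (\cite{Ki,Ho}). There the
summands have orthogonal ranges, while here they anticommute. The formula for
$c_i$ treats a qudit as a fermion carrying one of $d-1$ flavours, as in
spin--charge separation (\cite{OS}).
\end{remark}

\section{Delocalized qudits}\label{sec-deloc}

\begin{theorem}\label{thm-deloc}
For every $d\geq2$ there are a power of two $b\geq2$ and a homomorphism
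$\iota:M_d\to A_b$ with $\Inf(\iota)\leq1/2$. Moreover, with $c=1/\log_2b$,
for every $n$ there is a homomorphism $\kappa:M_d\to A_n$ such that
\[
\|[\kappa(a),x]\|\leq4n^{-c}\|a\|\,\|x\|
\]
for all $a\in M_d$ and all $x$ supported on a single site.
\end{theorem}

\begin{remark}
For $d=2$ there is an explicit construction. Put a qubit on each edge of the
complete graph with vertices $1,\dots,2m$. Let $\gamma_v$ be the product of the
Pauli matrices $X$ on the edges $\{v,w\}$ with $w>v$ and $Z$ on those with
$w<v$. The $\gamma_v$ anticommute, and each qubit meets only two of them. The
sums $m^{-1/2}\sum_{v\leq m}\gamma_v$ and $m^{-1/2}\sum_{v>m}\gamma_v$ generate
the desired copy of $M_2$. For odd $d$ the algebra $A_n$ contains no pair of
anticommuting unitaries at all. The next lemma uses the same graph, with
freeness in place of anticommutation.
\end{remark}

\begin{lemma}\label{lem-free}
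There are finite sets $\Lambda_m$ such that the algebra $\Lip$ of
Lemma~\ref{lem-lip} contains $C_r^*(F_2)$ unitally.
\end{lemma}
\begin{proof}
Let $x_1,x_2$ be free standard semicircular elements. Enumerate the polynomials
in two noncommuting variables with coefficients in ${\mathbb Q}(i)$ as
$P_1,P_2,\dots$, beginning with the two variables.

Fix $m$. Let $V=\{1,2\}\times\{1,\dots,m\}$, let $\mathcal R$ be the set of
two-element subsets of $V$, and let $K_v=\{e\in\mathcal R:v\in e\}$. These sets
intersect pairwise. Take $D=d^k$ in Theorem~\ref{thm-gue}, so that the $G_v$
lie in $A_{\Lambda_m}$ with $\Lambda_m=\mathcal R\times\{1,\dots,k\}$. Put
\[
S_i^{(m)}=\frac1{\sqrt m}\sum_{l=1}^mG_{(i,l)},\qquad i=1,2.
\]
The same sums formed from a free standard semicircular family are again a free
standard semicircular pair. So for large $k$ there is a realization of the
$G_v$ such that $\|G_v\|\leq3$ for all $v$ and
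\[
\Big|\,\|P_l(S^{(m)}_1,S^{(m)}_2)\|-\|P_l(x_1,x_2)\|\,\Big|<1/m,
\qquad l\leq m.
\]
Each site belongs to the supports of just two of the $G_v$, whence
$\delta(S^{(m)}_i)\leq12/\sqrt m$. Therefore $x_i\mapsto(S_i^{(m)})_m$ extends
to a unital embedding of $C^*(1,x_1,x_2)$ in $\Lip$.

Let $F$ be the distribution function of the semicircle law. It is continuous,
and the elements $\exp(2\pi iF(x_1))$ and $\exp(2\pi iF(x_2))$ are free Haar
unitaries for a faithful trace. They generate a copy of $C_r^*(F_2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-deloc}]
Use Proposition~\ref{prop-aux} to choose $L$, an integer $N$ coprime to $d$,
and $\pi:M_d\to A_L\otimes M_N$ with
$\|\Delta_j\circ\pi\|_{\cb}\leq1/(4d^2)$ for all $j\leq L$. Let
$(z_t)_{t\in[0,1]}$ be a path of unitaries in $M_d\otimes M_d$ from $1$ to the
flip. Define
\[
\rho(a)(t)=(\pi\otimes\id)\big(z_t(a\otimes1)z_t^*\big)
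\in A_L\otimes M_N\otimes M_d.
\]
Then $\rho(a)(0)=\pi(a)\otimes1$ and $\rho(a)(1)=1\otimes1\otimes a$. So $\rho$
is a homomorphism from $M_d$ to $A_L\otimes Z_{N,d}$, and
\[
\|\Delta_j\rho(a)\|\leq\|a\|/(4d^2),\qquad j\leq L.
\]

By Theorem~\ref{thm-drop} and Lemma~\ref{lem-free} there is a homomorphism
$\varphi:Z_{N,d}\to\Lip$. Lift $(\id\otimes\varphi)\circ\rho$ by
Lemma~\ref{lem-lift} to homomorphisms
$\kappa_m:M_d\to A_L\otimes A_{\Lambda_m}$. For $j\leq L$ the map $\Delta_j$
commutes with $\id\otimes\varphi$, so
\[
\limsup_m\|\Delta_j\kappa_m(e_{ab})\|\leq1/(4d^2).
\]
Every element of $A_L\otimes\Lip$ is a finite sum of elementary tensors, so
\[
\lim_m\max_{j\in\Lambda_m}\|\Delta_j\kappa_m(e_{ab})\|=0.
\]
For large $m$ we thus have $\|\Delta_j\kappa_m(e_{ab})\|\leq1/(2d^2)$ at every
site, and $\Inf(\kappa_m)\leq1/2$. Add unused sites to make their number a
power of two. This gives $\iota$.

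Now define
\begin{equation}\label{eqn-iter}
\iota_0=\id,\qquad
\iota_{k+1}=\iota^{\otimes b^k}\circ\iota_k:M_d\to A_{b^{k+1}}.
\end{equation}
By Lemma~\ref{lem-concat}, $\Inf(\iota_k)\leq2^{-k}$ for $k\geq1$. Hence
\begin{equation}\label{eqn-comm}
\|[\iota_k(a),x]\|\leq2^{1-k}\|a\|\,\|x\|
\end{equation}
for single-site $x$, and this is also true for $k=0$. Given $n$, take
$\kappa=\iota_k$ where $b^k\leq n<b^{k+1}$. Then $2^{1-k}<4n^{-c}$.
\end{proof}

\begin{remark}
A power law is the best possible. If $u\in M_d$ is a unitary of trace zero and
$\kappa:M_d\to A_n$ is any homomorphism, then expansion in a product basis
gives $1=\|\kappa(u)\|_2^2\leq\sum_j\|\Delta_j\kappa(u)\|_2^2$ for the
normalized trace norm. Thus $\Inf(\kappa)\geq n^{-1/2}$.
\end{remark}

\section{Overlapping qudits}\label{sec-pack}

We keep the constant $c=c(d)$ of Theorem~\ref{thm-deloc}.

\begin{theorem}\label{thm-pack}
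For every $n\geq1$ and $0<\varepsilon\leq1$ there are
$\lfloor2^{\varepsilon n^{c/2}/4}\rfloor$ homomorphisms
$\varphi_i:M_d\to M_{d^n}$ such that
\[
\|[\varphi_i(x),\varphi_j(y)]\|\leq\varepsilon\|x\|\,\|y\|,
\qquad i\neq j,\quad x,y\in M_d.
\]
\end{theorem}
\begin{proof}
Choose $k$ with $b^{2k}\leq n<b^{2k+2}$, so that $n^{c/2}<2^{k+1}$. If $k=0$
only one homomorphism is claimed, so assume $k\geq1$. Put $q=b^k$ and
$t=\lfloor\varepsilon2^{k-1}\rfloor<q$, and identify $q^2$ of the $n$ sites
with the plane over the field of $q$ elements. We use the polynomial design of
\cite{NW}. For each polynomial $f$ of degree at most $t$, let $\varphi_f$ be a
copy of $\iota_k$ on the $q$ sites forming the graph of $f$. There are
$q^{t+1}\geq2^{\varepsilon2^{k-1}}\geq2^{\varepsilon n^{c/2}/4}$ such
polynomials.

The graphs of distinct $f$ and $g$ meet in a set $X$ of at most $t$ sites. The
element $E_X\varphi_f(x)$ commutes with $\varphi_g(y)$, since their supports
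are disjoint. By (\ref{eqn-basic}) it is within $t2^{-k}\|x\|$ of
$\varphi_f(x)$. The commutator therefore has norm at most
$2t2^{-k}\|x\|\,\|y\|\leq\varepsilon\|x\|\,\|y\|$.
\end{proof}

Thus, for fixed $d$ and $\varepsilon$, one can fit $m$ qudits with pairwise
overlaps at most $\varepsilon$ in dimension $\exp((\log m)^{O(1)})$.

\section{Paths of cellular automata}\label{sec-qca}

Let $\nu\geq1$ and $A=A_{\ints^\nu}$, with distances measured in the supremum
norm. An \emph{automaton} is an automorphism $\alpha$ of $A$ for which there is
a \emph{range} $R$ such that each $\alpha(A_{\{x\}})$ is supported within
distance $R$ of $x$. Translation invariance is not assumed. Taking commutants
shows that $\alpha^{-1}$ also has range $R$.

A \emph{layer} is conjugation by a formal product of unitaries, called gates,
whose supports are disjoint and have uniformly bounded diameter. A
\emph{circuit} is a finite composition of layers. Conjugating a layer by an
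automaton gives commuting gates of bounded diameter, each overlapping boundedly
many others, and these can be sorted into finitely many layers. So the circuits
form a normal subgroup. We write $\alpha\sim\beta$ when $\alpha$ and $\beta$
agree modulo circuits.

Following \cite{RWW2}, put
\[
\dloc(\alpha,\beta)=\sup\{\|\alpha(y)-\beta(y)\|:
\|y\|\leq1,\ y\text{ supported on a single site}\}.
\]
This metric is left invariant. Haah's metric is the supremum of
$\|\alpha(y)-\beta(y)\|$ divided by the size of the support of $y$, over all
local $y$ of norm one. It lies between $\dloc$ and $2\sqrt2\,\dloc$
(\cite[\S2.1]{RWW2}).

\begin{theorem}\label{thm-path}
Let $d\geq2$ and $\nu\geq1$. For every automaton $\alpha$ of $A$ there is a
$\dloc$-continuous path $(\alpha_t)_{t\in[0,1]}$ such that $\alpha_0=\id$,
$\alpha_1=\alpha$, and $\alpha_t$ is a circuit for every $t<1$.
\end{theorem}

We first move $\alpha$ onto a sparse set of sites. The argument is a variant of
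the boundary algebra and ancilla removal techniques of \cite{GNVW,FHH,Ha}, and
we give it in full. For the sake of an induction we allow the set of sites to
be $\ints^\nu\times S$, with $S$ countable, different copies of $\ints^\nu$
being infinitely far apart. We say that an automaton is \emph{supported on} $P$
if it fixes $A_{\{x\}}$ pointwise for every $x\notin P$. It then preserves
$A_P$.

Let $\alpha$ have range $R\geq1$. Let $D_k$ be the algebra of the \emph{slab}
$\{x:kR\leq x_1<(k+1)R\}$, and write $D_I=\bigvee_{k\in I}D_k$ for
$I\subset\ints$. Then $\alpha^{\pm1}(D_k)\subset D_{[k-1,k+1]}$.

\begin{lemma}\label{lem-slab}
For every $L\geq4$ there is an automaton $\theta$, supported on the slabs with
index congruent to $0$, $1$ or $2$ modulo $L$, such that
\[
\theta(D_{[k+1,k+L]})=\alpha(D_{[k+1,k+L]})\qquad\text{for all }k\in L\ints.
\]
\end{lemma}
\begin{proof}
Fix $k\in L\ints$. For $l\geq k+2$ the algebra $\alpha(D_{[k+1,l]})$ contains
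$D_{[k+2,l-1]}$. Put
\[
B_l=\alpha(D_{[k+1,l]})\cap D_{[k+2,l-1]}',\qquad
C_l=\alpha(D_{[k+1,l+1]})\cap D_{[k+2,l-1]}'.
\]
Then $B_{k+2}=\alpha(D_{[k+1,k+2]})$, and Lemma~\ref{lem-split} gives
\begin{equation}\label{eqn-block}
\alpha(D_{[k+1,l]})=B_l\vee D_{[k+2,l-1]}.
\end{equation}
The algebra $C_l$ contains $D_l$, with relative commutant $B_{l+1}$. It also
contains $\alpha(D_{l+1})$, which lies in $D_{[l,l+2]}$, and the relative
commutant of this subalgebra is $B_l$. Applying Lemma~\ref{lem-split} to $C_l$
and to $\alpha^{-1}(C_l)$ we obtain
\begin{equation}\label{eqn-step}
B_l\vee\alpha(D_{l+1})=C_l=B_{l+1}\vee D_l.
\end{equation}

Adjoin an extra copy $D$ of $D_0$, which will be used only to write down a
formula. On the enlarged algebra let $\tilde\alpha=\alpha\otimes\id_D$, and let
$\sigma_l$ exchange $D_l$ with $D$, site by site. Put
$\tau_l=\tilde\alpha\sigma_l\tilde\alpha^{-1}$. This automorphism exchanges
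$\alpha(D_l)$ with $D$ and fixes everything that commutes with both. By
(\ref{eqn-step}),
\[
\tau_{l+1}(B_l\vee D)=C_l,\qquad\sigma_l(C_l)=B_{l+1}\vee D.
\]
Hence
\[
W=(\sigma_{k+L-1}\tau_{k+L})\cdots(\sigma_{k+3}\tau_{k+4})(\sigma_{k+2}\tau_{k+3})
\]
maps $B_{k+2}\vee D$ onto $B_{k+L}\vee D$. Since $B_{k+L}$ commutes with
$D_{k+2}$, the automorphism $\sigma_{k+2}W\tilde\alpha\,\sigma_{k+L}$ restricts
to an isomorphism
\[
D_{\{k+1,\,k+2,\,k+L\}}\longrightarrow B_{k+L}\vee D_{k+2}.
\]
Its range commutes with $D_{[k+3,k+L-1]}$, so we may extend it by the identity
on that algebra. By (\ref{eqn-block}) the result is an isomorphism of
$D_{[k+1,k+L]}$ onto $\alpha(D_{[k+1,k+L]})$.

As $k$ runs through $L\ints$ these ranges commute and generate the whole
algebra, so the isomorphisms combine to an automorphism $\theta$. It moves
supports by at most $(L+1)R$ in the first coordinate. The formula involves at
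most $2L$ factors $\tilde\alpha^{\pm1}$, and the $\sigma_l$ do not change the
other coordinates. So $\theta$ preserves the $S$ coordinate and moves supports
by at most $2LR$ in $x_2,\dots,x_\nu$. Thus $\theta$ is an automaton.
\end{proof}

\begin{proposition}\label{prop-sparse}
For every automaton $\alpha$ on $\ints^\nu\times S$ and every $n\geq1$ there is
an automaton $\alpha'\sim\alpha$ supported on $P_n=\{x:x_1\in n\ints\}$.
\end{proposition}
\begin{proof}
We use induction on $\nu$, for all $d$ and $S$ at once. Take $L=6n$ in
Lemma~\ref{lem-slab}. The automaton $\beta=\theta^{-1}\alpha$ preserves each
$D_{[k+1,k+L]}$, $k\in L\ints$.

If $\nu=1$ then $\beta$ is a layer, and we put $\beta'=\id$. If $\nu>1$ we may
regard $\beta$ as an automaton on $\ints^{\nu-1}\times(S\times\ints)$ with
local dimension $d^{RL}$. Circuits for this system are circuits for the
original one. By induction $\beta\sim\beta'$, where $\beta'$ is supported on
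$\{x:x_2\in2n\ints\}$. In either case $\alpha\sim\theta\beta'$.

Tile the lattice by boxes of size $RL\times2n\times1\times\dots\times1$, or by
intervals of length $RL$ if $\nu=1$. The automaton $\theta\beta'$ is supported
on a set occupying at most a fraction $3/L+1/(2n)=1/n$ of each box, while $P_n$
occupies exactly $1/n$ of each box. So a permutation of the sites within each
box carries the first set into $P_n$. This permutation acts as a layer, and
conjugating $\theta\beta'$ by it gives $\alpha'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-path}]
Let $\iota:M_d\to A_b$ be as in Theorem~\ref{thm-deloc}. Let $J$ be the
endomorphism of $A$ which maps site $x$, by $\iota$, into the segment
\[
\{bx_1,\dots,bx_1+b-1\}\times\{(x_2,\dots,x_\nu)\}.
\]
Let $J_0$ be the endomorphism which relabels site $x$ as
$(bx_1,x_2,\dots,x_\nu)$. Any two homomorphisms $M_d\to A_b$ are unitarily
equivalent, so $J=g\circ J_0$ for a layer $g$. In particular
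$A=J(A)\otimes(A\cap J(A)')$. For an automaton $\beta$ define
\[
\Phi(\beta)=J\beta J^{-1}\otimes\id.
\]
Then $\Phi$ is an endomorphism of the group of automata. It takes the layer
with gates $u$ to the layer with gates $J(u)$. The automata $\Phi(\beta)$ are
exactly the conjugates by $g$ of the automata supported on $P_b$. By
Proposition~\ref{prop-sparse}, every automaton therefore has the form
$\gamma\,\Phi(\beta)$ with $\gamma$ a circuit.

We claim that for every automaton $\beta$ and every $k\geq0$,
\begin{equation}\label{eqn-small}
\dloc(\Phi^k(\beta),\id)\leq2^{2-k}.
\end{equation}
Indeed, $\Phi^k(\beta)$ is the identity on the relative commutant of $J^k(A)$.
The map $J^k$ sends each site into its own segment of length $b^k$, by the
homomorphism $\iota_k$ of (\ref{eqn-iter}). Let $y$ be a single-site
contraction. In the segment containing that site, form the Haar average
\[
y'=\int_{U(d)}\iota_k(u)\,y\,\iota_k(u)^*\,du.
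\]
Then $y'$ commutes with $J^k(A)$, and $\|y-y'\|\leq2^{1-k}$ by
(\ref{eqn-comm}). Since $\Phi^k(\beta)$ fixes $y'$, the claim follows.

Put $\beta_0=\alpha$, and write successively
$\beta_k=\gamma_k\Phi(\beta_{k+1})$ with $\gamma_k$ a circuit. Then
\[
\alpha=\Gamma_k\Phi^k(\beta_k),\qquad
\Gamma_k=\gamma_0\Phi(\gamma_1)\cdots\Phi^{k-1}(\gamma_{k-1}),
\]
where $\Gamma_0=\id$. Write each gate of $\gamma_k$ as $e^{ih}$, with $h$
self-adjoint and $\|h\|\leq\pi$. For $s\in[0,1]$ let $\gamma_k(s)$ be the
circuit with gates $e^{ish}$. Define
\[
\alpha_t=\Gamma_k\Phi^k(\gamma_k(s)),\qquad
t=1-2^{-k}+2^{-k-1}s,\quad s\in[0,1].
\]
These are circuits, $\alpha_0=\id$, and the definitions agree at the endpoints
of the intervals. For fixed $k$ the image of a single-site operator under
$\Phi^k(\gamma_k(s))$ depends on a uniformly bounded number of gates, each
$\pi$-Lipschitz in $s$. So the path is continuous on $[0,1)$. Finally, left
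invariance and (\ref{eqn-small}) give
\[
\dloc(\alpha_t,\alpha)
=\dloc\big(\Phi^k(\gamma_k(s)),\Phi^k(\beta_k)\big)\leq2^{3-k}
\]
on the $k$th interval. Thus $\alpha_t\to\alpha$ as $t\to1$.
\end{proof}

\begin{corollary}
In Haah's metric the group of automata is path connected, and the circuits are
dense in its completion. Any continuous map from the group or its completion to
a Hausdorff space which is constant on circuits is constant. In particular the
index of \cite{GNVW} is not continuous.
\end{corollary}

\begin{remark}
The corollary is consistent with \cite{RWW1,RWW2}, because the ranges of the
circuits $\alpha_t$ are unbounded. If $\beta$ is the shift on $\ints$ then
$\Phi^k(\beta)$ has the same index as $\beta$, has range at most $2b^k$, and is
within $2^{2-k}$ of the identity. So the radius within which the index is
stable, among automata of range $R$, is $O(R^{-c})$.
\end{remark}

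\begin{remark}
The path in Theorem~\ref{thm-path} is not in general translation invariant or a
one-parameter group, so it does not address the problem of Moriya and Narnhofer
(\cite{MN}) on extending the shift to a flow. Our proof gives no numerical
value for $c(d)$. We also do not know whether Theorem~\ref{thm-pack} holds with
$\exp(\Omega(n))$ qudits when $d$ is not a power of two.
\end{remark}

\end{document}
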